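# The oscillating regime of coupled phase oscillators driven by slow dichotomic noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globally coupled phase oscillators in a cosine potential are studied under symmetric dichotomic noise of amplitude $a>1$ and long correlation time $\tau$, at zero temperature. The mean-field master equations are proved to have an exponentially stable periodic solution throughout a window of couplings. The window is asymptotically $(1+\sqrt{1-a^{-2}})/\tau<K<K_0(a)$, where $K_0$ is the locking threshold. The limiting period and waveform are obtained in closed form. Below the window every solution tends to a unique stationary state. Above it, the fully synchronized initial state tends to a stable locked state. The lower boundary corrects the empirical law $\tau=2/K$.

## I. Introduction

A population of interacting phase oscillators can sustain a macroscopic rhythm although it is driven only by independent, unbiased noise. A simple example is a system of active rotators [1],

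$$\dot x_i=-\sin x_i+\frac KN\sum_{j=1}^N\sin(x_j-x_i)+\xi_i(t),\tag{1}$$

in which the $\xi_i=\pm a$ are independent Markov processes that change sign at the rate $\mu=1/(2\tau)$.

Kostur, Łuczka and Schimansky-Geier [2] found an oscillating regime of (1) in Monte Carlo simulations with $a=2.8$. They fitted its left boundary by $\tau=2/K$ and identified a right boundary $K_0$ from the stationary state equation. Their stationary mean-field theory did not describe the oscillation itself.

Without the pinning force $-\sin x$, the uniform state is stationary and its Fourier modes decouple. For that model Tönjes [3] and Frydel [4] derived the linear instability threshold $K\tau=2$. Standing waves for quenched bimodal frequencies were constructed by asymptotic methods in [5,6]. Stable periodic solutions have been obtained rigorously for mean-field diffusions, including active rotators [7,8]. These results do not cover (1). Here the pinning force couples all harmonics, there is no diffusion, and the densities can be singular.

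We prove that the oscillation is a stable solution of the time-dependent mean-field equations, and we find its boundaries as $\tau\to\infty$. Neither the pinning force nor the distance from onset is assumed small. Three ideas are borrowed:

- the Möbius structure of sinusoidal coupling [9,10];
- integration by parts in the switching time [11];
- norms that treat contracting and expanding behavior differently [12].

Section II states the result. Section III analyzes the adiabatic limit $\tau\to\infty$. Section IV passes to finite $\tau$, and Sec. V collects the conclusions.

## II. Mean-field nonequilibrium system

For $N\to\infty$ the state is a pair $P=(P_+,P_-)$ of probability measures on the circle, the laws of the phase given $\xi=\pm a$. With $\sigma=\pm1$, the master equations are

$$\partial_tP_\sigma+\partial_x(v_\sigma P_\sigma)=\mu(P_{-\sigma}-P_\sigma),\tag{2}$$

$$v_\sigma=\sigma a-\sin x+K\,\mathrm{Im}(Ze^{-ix}),\qquad Z=\tfrac12\sum_\sigma\langle P_\sigma,e^{ix}\rangle .$$

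The interaction is Lipschitz, so (2) is well posed for measures. We measure a difference $p$ of two states by the Wasserstein norm

$$W(p)=\sum_\sigma\sup_{|u'|\le1}\langle p_\sigma,u\rangle=\sum_\sigma\min_{\rm const}\|F_\sigma-{\rm const}\|_{L^1},\qquad p_\sigma=\partial_xF_\sigma .$$

Put

$$\Omega=\sqrt{a^2-1},\quad r=a-\Omega,\quad M(w)=\frac{w+ir}{1-irw},\quad \kappa_c=\frac2{1+r^2}=1+\frac\Omega a,$$

and $V(x)=a-(1+K\cos x)\sin x$. Let $K_0>0$ be the coupling at which $\min V=0$. This is the double-root condition of [2].

- For $K>K_0$, let $x_1\in(0,\pi/2)$ be the first positive zero of $V$. It satisfies $V'(x_1)<0$.
- For $K<K_0$, let $\dot X=V(X)$, $X(0)=0$. This rotation has the period $\Pi_0=\int_0^{2\pi}dx/V$.

The function

$$G(\beta)=\int_0^\infty e^{-\zeta}\tanh(\beta\zeta/2)\,d\zeta$$

is bounded and strictly concave for $\beta>0$, with $G'(0)=1/2$. Hence for $K\tau>\kappa_c$ the state equation

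$$\beta=\frac{2K\tau}{\kappa_c}\,G(\beta)\tag{3}$$

has exactly one positive root. It defines the waveform

$$c_0(t)=\mathrm{Re}\int_0^\infty e^{-\zeta}\,M\!\Big(\tanh(\beta\zeta/2)\,M^{-1}(e^{iX(t)})\Big)d\zeta .\tag{4}$$

**Theorem.** *For $a>1$ and $\delta>0$ there is $\tau_0$ such that the following holds for all $\tau\ge\tau_0$.*

*(a) If $0\le K\tau\le\kappa_c-\delta$, then (2) has a unique stationary state, and every solution converges to it exponentially in $W$.*

*(b) If $K\tau\ge\kappa_c+\delta$ and $K\le K_0-\delta$, then (2) has a stable, nonconstant solution of period $\Pi$. Its order parameter is real, and*

$$|\Pi-\Pi_0|\le\delta,\qquad |Z(t)-c_0(t)|\le\delta\quad(0\le t\le\Pi).$$

*The solutions starting from $P_\pm=\delta_0$ and from the uniform law both converge to it, up to a time shift.*

*(c) If $K_0+\delta\le K\le1/\delta$, then (2) has a stable stationary state with $|Z-\cos x_1|\le\delta$. The solution starting from $P_\pm=\delta_0$ converges to it.*

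Stability of a solution $P^*$ means the following. There are a closed arc $O'$, not containing $0$, and constants $C,\gamma>0$. Suppose $p=P(0)-P^*(0)$ has sufficiently small $W(p)$, and has on $O'$ a density with modulus and Lipschitz constant at most 1. Put $d=W(p)+\sup_{O'}|p|$. Then for some $|\vartheta|\le Cd$,

$$W\big(P(t)-P^*(t+\vartheta)\big)\le Cd\,e^{-\gamma t}.$$

By interpolation, $d$ is small when $W(p)$ is small. All admissible perturbations that are small in $C^1$ are covered.

## III. Adiabatic limit

It suffices to show that every sequence $(K_n,\mu_n)$ in one of the three regions, with $\mu_n\to0$, has a subsequence along which the assertions hold for large $n$. We drop the index $n$.

Put $\nu=K+\mu$ and introduce the slow time $s=\nu t$. We may assume that $K\to K_\infty$, $K/\nu\to k$ and $\mu/\nu\to\varepsilon$. There are four cases:

1. $K_\infty=0$ and $\varepsilon>k(1+r^2)/4$ (part a).
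2. $K_\infty=0$ and $0\le\varepsilon<k(1+r^2)/4$ (part b).
3. $0<K_\infty<K_0$ (part b).
4. $K_\infty>K_0$ (part c).

In cases 3 and 4, $\varepsilon=0$. We work on intervals of slow length $O(L)$. Positive constants $C,\gamma$ are independent of $n$ and $L$, while $C_L$ may depend on $L$. The symbol $o(1)$ refers to $n\to\infty$.

### A. Rotating frame

For an oscillator in state $\sigma$, define $w$ and $y$ by

$$e^{i\sigma x}=M(w),\qquad w=e^{i(y+\Omega t+\theta_0)},\qquad e^{i\theta_0}=M^{-1}(1).$$

Write $Z_+=Z$ and $Z_-=\bar Z$. Between switches,

$$\dot w=i\Omega w+\frac{K}{2(1-r^2)}\Big[(Z_\sigma+r^2\bar Z_\sigma)-2ir(Z_\sigma+\bar Z_\sigma)w-(r^2Z_\sigma+\bar Z_\sigma)w^2\Big].\tag{5}$$

At a switch, $M(w)$ is replaced by $1/M(w)$. Since $2r/(1+r^2)=1/a$, the new value $y'$ satisfies

$$e^{i(y-y')}=w\,\frac{w+i/a}{1-iw/a}.\tag{6}$$

The right side is holomorphic in the disc, has modulus one on the circle, and vanishes at $w=0$. Its positive powers therefore have zero mean on the circle. Thus, *for fixed $y$, the value $y'$ is exactly uniform when the switching time is uniform over one period $2\pi/\Omega$.*

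Let $\varphi_{t,t'}$ be the flow of $v_\sigma$ from time $t'$ to time $t$. It acts on $e^{ix}$ by Möbius maps. By (5), $\dot y=O(K)$, together with its $y$-derivatives, and the change between $x$ and $y$ is uniformly smooth. Consequently, on intervals of slow length $O(L)$, the flows and their inverses have $x$-derivatives bounded by $C_L$.

Put $D_\sigma=\partial_t+v_\sigma\partial_x$. The backward equation $D_\sigma u_\sigma+\mu(u_{-\sigma}-u_\sigma)=0$, with data at time $t$, has the integral form

$$u_\sigma(t',x)=e^{-\mu(t-t')}u_\sigma(t,\varphi_{t,t'}x)+h_\sigma(t',x),$$

$$h_\sigma(t',x)=\mu\int_{t'}^te^{-\mu(t''-t')}u_{-\sigma}(t'',\varphi_{t'',t'}x)\,dt''.\tag{7}$$

We take smooth data with $|\partial_xu|\le1$ and $|u|\le\pi$. Then $|u|\le\pi$ at all earlier times, and Gronwall's inequality gives $|\partial_xu|\le C_L$.

Let $P,Q$ be solutions of (2), and let $\Delta Z$ and $\Delta v$ be the differences of their order parameters and velocities. Use the velocity of $P$ in (7). Summing over $\sigma$,

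$$\langle P-Q,u\rangle_t=\langle P-Q,u\rangle_0+\int_0^t\langle Q,\Delta v\,\partial_xu\rangle\,dt'.\tag{8}$$

Since $|\Delta v|\le K|\Delta Z|\le KW(P-Q)$, this yields

$$W(P(t)-Q(t))\le C_LW(P(0)-Q(0)).\tag{9}$$

### B. Limiting equations

In cases 3 and 4, the limiting equation is (2) with $\mu=0$ and $K=K_\infty$. In cases 1 and 2, it is the following equation for the laws $f_\sigma$ of $y$:

$$\partial_sf_\sigma+\partial_y\big[\mathrm{Im}(B_\sigma e^{-iy})f_\sigma\big]=\varepsilon\Big(\frac1{2\pi}-f_\sigma\Big),\tag{10}$$

$$B_\sigma=\frac k2(R_\sigma+r^2R_{-\sigma}),\qquad R_\sigma=\langle f_\sigma,e^{iy}\rangle .$$

This describes two Kuramoto populations whose phases are reset to the uniform law at the rate $\varepsilon$.

**Lemma 1.** *If the initial states converge in $W$, the solutions converge to the solution of the limiting equation, uniformly on bounded intervals of $s$. Their flows converge in $C^1$.*

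*Suppose $P$ and $Q$ have the same limit and $d_n\ge W(P(0)-Q(0))$. Then a subsequence of $(P-Q)/d_n$ converges, against $C^1$ functions and uniformly in $s$, to a solution of the linearized limiting equation.*

*Proof.* The Fourier coefficients of the solutions are uniformly Lipschitz in $s$, taken in the variable $y$ in cases 1 and 2. By (9), the same holds for the normalized differences, whose $m$th coefficient is $O(|m|)$. The Arzelà–Ascoli theorem gives convergent subsequences. In cases 3 and 4 one passes to the limit directly.

In cases 1 and 2, use

$$Z_\sigma=\tfrac12\Big[\langle f_\sigma,M\rangle+\overline{\langle f_{-\sigma},M\rangle}\Big],\qquad M(w)=ir+(1-r^2)\sum_{m\ge1}(ir)^{m-1}w^m .$$

Each term in the equation for a Fourier coefficient is a product of slow coefficients and a harmonic of $\Omega t$. The series converge geometrically, so only the zero harmonic survives in the limit.

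The mean of $Z_\sigma$ is zero. The coefficients of $e^{i(\Omega t+\theta_0)}$ in $Z_\sigma$ and $\bar Z_\sigma$ are $(1-r^2)R_\sigma/2$ and $(1-r^2)R_{-\sigma}/2$. Hence (5) averages to

$$\frac{d}{ds}e^{iy}=\tfrac12\big(B_\sigma-\bar B_\sigma e^{2iy}\big).$$

By (6), the gain term averages to $\varepsilon/2\pi$. The same calculation applies to the flows, to their derivatives, and to the equation for the differences. The limiting equations have unique solutions by Gronwall's inequality. ∎

Let $\mathcal P_\alpha$ be the Poisson law with moments $\alpha^m$, $m\ge0$. A Möbius flow carries it to another Poisson law, and $\alpha$ obeys the same Riccati equation as the points of the circle [9,10]. Equation (10) therefore gives

$$f_\sigma(s)=e^{-\varepsilon s}\,(\text{transport of }f_\sigma(0))+\varepsilon\int_0^se^{-\varepsilon(s-s')}\mathcal P_{\alpha(s,s')}\,ds',\tag{11}$$

where $\partial_s\alpha=(B_\sigma-\bar B_\sigma\alpha^2)/2$ and $\alpha(s',s')=0$.

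### C. Limiting states

In each case we single out a solution $\bar P$ of the limiting equation. Its flow is denoted by $\bar\varphi$.

*Case 1.* Take $f_\pm=1/2\pi$. This state is also time independent in the variable $x$.

*Case 2.* Take

$$f_\pm=f=\int_0^\infty e^{-\zeta}\,\mathcal P_{\tanh(\beta\zeta/2)}\,d\zeta,\qquad R=G(\beta),\qquad B_\pm=b=\frac k2(1+r^2)R .$$

By (11), $f$ is stationary if $\beta=b/\varepsilon$, which is the limit of (3). For $\varepsilon=0$ we set $f=\delta_0$ and $R=1$. In the variable $x$, this state has the period $\bar\Pi=2\pi/\Omega$.

*Case 3.* Take $\bar P_\sigma=\delta_{\sigma X(t)}$, with the period $\bar\Pi=\Pi_0(K_\infty)$.

*Case 4.* Take $\bar P_\sigma=\delta_{\sigma x_1}$, and set $X\equiv x_1$.

In cases 2–4, each flow $\bar\varphi$ has one attracting and one repelling trajectory. In case 2 the flow is $dy/ds=-b\sin y$. In case 4 it is $\dot x=\sigma a-(1+K\cos x_1)\sin x$, with $1+K\cos x_1>a$.

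In case 3, the identity $\oint V'(X)\,dt=0$ shows that the trajectory $\sigma X$ has the multiplier

$$\exp\Big(-\oint(1+K\cos X)\cos X\,dt\Big)=\exp\Big(-K\oint\sin^2X\,dt\Big)<1 .$$

The period map is thus a hyperbolic Möbius map. By Floquet's theorem, a periodic Möbius change of variable brings the flow to the form of case 2.

That model flow multiplies $\tan(y/2)$ by $e^{-bs}$. Hence in cases 2–4, for some $b>0$ and with $Y$ the repelling trajectory,

$$\partial_x\bar\varphi_{s,s'}(x)\le\frac{C\lambda}{\lambda^2+|x-Y(s')|^2},\qquad\lambda=e^{-b(s-s')}.\tag{12}$$

Choose closed arcs $O\subset\operatorname{int}O'$, invariant under $x\to-x$. At $t=0$, both repellers must lie in the interior of $O$, and neither $0$ nor an attractor may lie in $O'$. In case 4 the repellers are $\pm(\pi-x_1)$, so this is possible there too. Define

$$S(p)=\max_\sigma\sup_O|p_\sigma|,\qquad\|p\|=W(p)+S(p).$$

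In case 1 take $O=O'=\emptyset$ and $S=0$.

In all four cases, for a suitable constant $F^0_\sigma$,

$$e^{-\varepsilon s}\int|F_\sigma-F^0_\sigma|\,\partial_x\bar\varphi_{s,0}\,dx\le Ce^{-\gamma s}\|p\|,\tag{13}$$

$$e^{-\varepsilon(s-s')}\langle\bar P_\sigma(s'),\partial_x\bar\varphi_{s,s'}\rangle\le Ce^{-\gamma(s-s')}.\tag{14}$$

In case 1 these bounds follow from $\varepsilon>0$, since the flow is the identity in $y$.

In the other cases take $F^0_\sigma=F_\sigma(Y)$. Then $|F_\sigma-F^0_\sigma|\le C S(p)|x-Y|$ on $O$, and $\|F_\sigma-F_\sigma^0\|_{L^1}\le C\|p\|$. So (12) gives (13). For $\varepsilon=0$, the measure $\bar P_\sigma$ sits on the attractor, and (12) gives (14). For $\varepsilon>0$, the density $f$ is bounded near the repeller, so the bracket in (14) is bounded.

**Lemma 2.** *Let $p$ solve the limiting equation linearized about $\bar P$. Let $p(0)$ be a limit, against $C^1$ functions, of pairs of norm at most 1. Then*

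$$p=\chi e+q,\qquad|\chi|\le C,\qquad|\langle q(s),u\rangle|\le Ce^{-\gamma s}\|u\|_{C^1}.$$

*Here $e=\partial_t\bar P$ is the time-translation mode. It equals $-\Omega\partial_yf$ in case 2 and vanishes in cases 1 and 4.*

*Proof.* In case 1,

$$\frac{d}{ds}\Delta R_\sigma=-\varepsilon\Delta R_\sigma+\tfrac12\Delta B_\sigma,$$

with eigenvalues $-\varepsilon+k(1\pm r^2)/4<0$. The higher harmonics decay as $e^{-\varepsilon s}$.

In case 2, Duhamel's formula and (13) give

$$\Delta R_\sigma=g_\parallel*\mathrm{Re}\,\Delta B_\sigma+i\,g_\perp*\mathrm{Im}\,\Delta B_\sigma+O(e^{-\gamma s}),$$

where $*$ is convolution on $[0,s]$. To compute the kernels, let $\Phi_s$ be the flow of $dz/ds=b(1-z^2)/2$. The law $\mathcal P_\alpha$, with $\alpha=\tanh(b\zeta/2)$, has the weight $\varepsilon e^{-\varepsilon\zeta}d\zeta$ in $f$. It contributes

$$e^{-\varepsilon s}\,\tfrac12\big(\Delta B-\overline{\Delta B}\,\alpha^2\big)\Phi_s'(\alpha),\qquad\Phi_s'(\alpha)=\frac{\cosh^2(b\zeta/2)}{\cosh^2(b(s+\zeta)/2)} .$$

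Therefore

$$g_\parallel(s)=\frac\varepsilon2\int_0^\infty\frac{e^{-\varepsilon(s+\zeta)}\,d\zeta}{\cosh^2(b(s+\zeta)/2)},\qquad g_\perp(s)=\frac\varepsilon2\int_0^\infty\frac{e^{-\varepsilon(s+\zeta)}\cosh(b\zeta)\,d\zeta}{\cosh^2(b(s+\zeta)/2)} .$$

For $\varepsilon=0$ the kernels are $g_\parallel=0$ and $g_\perp=e^{-bs}$. Both kernels are nonnegative and decay exponentially. Integration, with the inequality $z/\cosh^2z<\tanh z$, gives

$$\int_0^\infty g_\parallel\,ds<\int_0^\infty g_\perp\,ds=\frac Rb=\frac2{k(1+r^2)} .$$

The real and imaginary parts of $\Delta R_+\pm\Delta R_-$ satisfy four separate renewal equations, with kernels $\frac k2(1\pm r^2)g_{\parallel,\perp}$. Since $r>0$, three of these kernels have mass below one, and their solutions decay exponentially.

The kernel for $\mathrm{Im}(\Delta R_++\Delta R_-)$ has mass one. Its Laplace transform takes the value 1 only at the origin in some half-plane $\mathrm{Re}\,z>-\gamma$, and that root is simple. This solution therefore tends exponentially to a constant.

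The mode $e$ has $\Delta R_\pm=i\Omega R$, so subtracting $\chi e$ removes the constant. The remainder $q$ has an exponentially decaying field $\Delta B$. Duhamel's formula with (13) and (14) then gives the bound on $q$.

In cases 3 and 4, $p_\sigma$ is the sum of the transported initial datum and a term $-d_\sigma(t)\,\delta'(x-\sigma X)$. The transported datum decays by (13). Up to an exponentially decaying forcing, the displacements $d_\sigma$ obey

$$\frac d{dt}(d_+-d_-)=V'(X)(d_+-d_-),\qquad\frac d{dt}(d_++d_-)=-\cos X\,(d_++d_-).$$

In case 4 both coefficients are negative. In case 3 the first equation has the periodic solution $\dot X$, which accounts for $\chi e$. The second equation is contracting. Indeed, combining the four points $\pm x$ and $\pi\mp x$, and writing $m=K\sin x\cos x$, we find

$$\oint\cos X\,dt=\int_0^{\pi/2}2m\cos x\left[\frac1{(a-\sin x)^2-m^2}-\frac1{(a+\sin x)^2-m^2}\right]dx>0 .$$

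The denominators are products of two values of $V$, so they are positive. ∎

**Lemma 3.** *In case 1 all limiting solutions tend to $\bar P$, uniformly in the initial state. In cases 2–4 the limiting solution starting from $\delta_0$ tends to $\bar P$. In cases 2 and 3 the one starting from the uniform law of $x$ tends to $\bar P$ up to a time shift.*

*Proof.* In case 1, use $|\alpha(s,s')|\le\frac12\int_{s'}^s|B_\sigma|$ in (11). Then $\rho=\max_\sigma|R_\sigma|$ satisfies

$$\rho(s)\le e^{-\varepsilon s}+\frac k4(1+r^2)\int_0^se^{-\varepsilon(s-s')}\rho(s')\,ds' .$$

So $\rho$ decays exponentially, and (11) gives the claim.

In case 2, the two initial states are $f_\pm=\mathcal P_{\alpha_0}$ with $\alpha_0=1$ and $\alpha_0=r$. In the second we have rotated $y$, which amounts to a time shift. By symmetry $R_\pm=R(s)$ is real. With $b(s)=k(1+r^2)R(s)/2$,

$$R(s)=e^{-\varepsilon s}\tanh\Big(\mathrm{artanh}\,\alpha_0+\tfrac12\int_0^sb\Big)+\varepsilon\int_0^se^{-\varepsilon\zeta}\tanh\Big(\tfrac12\int_{s-\zeta}^sb\Big)d\zeta .$$

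Thus $R>0$, and $R\to1$ if $\varepsilon=0$.

For $\varepsilon>0$, the function $\Gamma(R)=G\big(k(1+r^2)R/2\varepsilon\big)$ is concave, with $\Gamma'(0)>1$. Truncate its integral at an age $\zeta=U$ so large that the slope at zero still exceeds one. Choose $R_0<\min_{[0,U]}R$ so small that the truncated function exceeds $R_0$ at $R_0$. Then $R$ can never fall to $R_0$. Moreover,

$$\Gamma(\liminf R)\le\liminf R\le\limsup R\le\Gamma(\limsup R).$$

Hence $R$ tends to the positive fixed point of $\Gamma$, and $f_\sigma\to f$ by (11).

In cases 3 and 4, the state $\delta_0$ evolves into two point masses at $\pm x(t)$ with $\dot x=V(x)$. This gives the claim for $\delta_0$.

In case 3, the uniform law evolves into $P_+=\mathcal P_\alpha$ and its mirror image, where

$$\dot\alpha=ia\alpha+\tfrac12(1+K\,\mathrm{Re}\,\alpha)(1-\alpha^2),\qquad\alpha(0)=0 .$$

The only rest point in the closed disc is $ir$. It is repelling, with trace $K(1+r^2)/2$ and determinant $\Omega^2$. The divergence with respect to hyperbolic area is $\frac K2\mathrm{Re}(1-\alpha^2)>0$, which excludes interior cycles. By the Poincaré–Bendixson theorem, $\alpha$ tends to the boundary cycle. That cycle is hyperbolic by the computation leading to (12), so the convergence has an asymptotic phase. ∎

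## IV. Finite correlation time

The two velocities differ by a constant, so

$$2\sigma a\,\partial_x=D_\sigma-D_{-\sigma}.\tag{15}$$

This identity trades a space derivative for a time derivative along a characteristic. It supplies the smoothing that diffusion would otherwise provide. We write $v'=\partial_xv_\sigma$, which does not depend on $\sigma$.

### A. The switching term

**Lemma 4.** *The function $h$ in (7) satisfies $|\partial_xh_\sigma|\le C_L\sqrt\mu$.*

*Proof.* In the rotating frame, $u$ is Lipschitz in $y$ and changes in time at a rate at most $C_L\nu$. The $y$-coordinate of a characteristic changes at the rate $O(K)$. By the uniformity following from (6), each full period contributes to the integral in (7) a quantity independent of $x$, up to an error $C_L\nu$. There are $O(L/\nu)$ full periods and one incomplete period. Hence $\operatorname{osc}_xh_\sigma\le C_L\mu$.

Next put $E=e^{-\mu(t''-t')}\partial_x\varphi_{t'',t'}$. Differentiate (7), use (15) and the backward equation, and integrate by parts:

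$$\partial_xh_\sigma=\frac{\sigma\mu}{2a}\Big\{\big[Eu_{-\sigma}\big]_{t'}^t+\int_{t'}^tE\,(\mu u_\sigma-v'u_{-\sigma})\,dt''\Big\}.$$

All functions are evaluated along the characteristic. Every factor is bounded and Lipschitz in $x$, and $\mu\le\nu$. So $\partial_xh_\sigma$ has Lipschitz constant at most $C_L$. The inequality $\|h'\|_\infty^2\le C\operatorname{osc}h\cdot\operatorname{Lip}h'$ completes the proof. ∎

Suppose that $P$ and $Q$ both have the limit $\bar P$, and put $d=\|P(0)-Q(0)\|$. Insert (7) into (8). Lemma 4 and (9) bound the terms containing $h$. Lemma 1 lets us apply (13) and (14) to the other terms. In slow time,

$$W(P(s)-Q(s))\le Ce^{-\gamma s}d+C\int_0^se^{-\gamma(s-s')}|\Delta Z(s')|\,ds'+o(1)\,d.\tag{16}$$

### B. Densities away from the attractors

This subsection is not needed in case 1.

Fix $\ell$ large. A *block* is a time interval of slow length between $\ell$ and $3\ell$. In cases 2 and 3, its end points must also be within $o(1)$ of multiples of $\bar\Pi$. By hyperbolicity, we can choose $\ell$ so that over any block the inverse limiting flows map $O'$ into the interior of $O$, with derivative below $1/4$. By Lemma 1 the true flows do the same, for solutions with the limit $\bar P$. Constants may now depend on $\ell$.

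The estimates below concern linear equations with given velocities. We derive them for smooth densities. The general case follows by mollifying the initial measures while keeping the velocities fixed.

We first need a crossing estimate. Let $\xi(t)$ be a curve of bounded speed with $\sigma(\dot\xi-v_{-\sigma})\ge a$, and let $|D_{-\sigma}g|\le C|g|+|j|$. Then, over a slow length at most $3\ell$,

$$\mu\int|g(t,\xi(t))|\,dt\le C\sup_t\big(\|g\|_{L^1}+\|j\|_{L^1}\big).\tag{17}$$

To prove this, take a unit time interval and integrate the inequality for $g$ along the $(-\sigma)$-characteristics. At any fixed earlier time, the foot of the characteristic through $\xi(t)$ moves monotonically with $t$, at a speed bounded above and below. Changing variables turns the time integrals into integrals over the circle. Summing over $O(1/\nu)$ unit intervals gives (17).

In particular, $\mu\int Q_{-\sigma}(t,\xi(t))\,dt\le C$ for any solution $Q$.

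**Lemma 5.** *Let $\nu t\le3\ell$, $\xi(t')=\varphi_{t',t}x$ and $J=\partial_x\xi$. Suppose that near $\xi(0)$ both $Q_\pm(0)$ have densities bounded by $A_0$, with Lipschitz constants at most $A_1$. Then*

$$Q_\sigma(t,x)\le J(0)A_0+C,$$

$$|\partial_xQ_\sigma(t,x)|\le J(0)^2A_1+C(1+A_0)+C\mu Q_{-\sigma}(t,x).$$

*Proof.* The first bound follows from (17) and

$$Q_\sigma(t,x)=e^{-\mu t}J(0)Q_\sigma(0,\xi(0))+\mu\int_0^te^{-\mu(t-t')}J\,Q_{-\sigma}(t',\xi(t'))\,dt' .$$

Differentiate this formula in $x$. The terms containing $\partial_xJ$ are at most $C(1+A_0)$. In the term containing $J^2\partial_xQ_{-\sigma}$, substitute

$$2\sigma a\,\partial_xQ_{-\sigma}=\frac d{dt'}Q_{-\sigma}(t',\xi(t'))+v'Q_{-\sigma}-\mu(Q_\sigma-Q_{-\sigma}),$$

and integrate by parts. The boundary terms are at most $C\mu Q_{-\sigma}(t,x)+C\mu A_0$. The remaining integrals are controlled by (17) and the first bound. ∎

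Over a block, bounds $(A_0,A_1)$ on $O'$ are thus replaced by

$$\big(A_0/4+C,\ A_1/4+C(1+A_0)\big).$$

Fix $A_0$, and then $A_1$, so large that the new bounds are at most $(A_0-1,A_1-1)$ and that $\bar P(0)$ satisfies them. Call a state *regular* if it obeys the bounds $(A_0,A_1)$ on $O'$. Any finite bounds are reduced to these after finitely many blocks.

**Lemma 6.** *Let $P,Q$ have the limit $\bar P$, and let $Q$ be regular at the start of a block $[0,t]$. Then $p=P-Q$ satisfies, for large $n$,*

$$S(p(t))\le\tfrac12S(p(0))+CW(p(0)).$$

*Proof.* Write $W_0=W(p(0))$, $S_0=S(p(0))$ and $S_1=S(p(t))$. We may assume $S_0<\infty$, and then $S_1<\infty$ by the first bound of Lemma 5.

Use the velocity of $P$. Choose the primitives $F_\sigma$ so that $\sum_\sigma\|F_\sigma(0)\|_{L^1}=W_0$ and

$$D_\sigma F_\sigma=\mu(F_{-\sigma}-F_\sigma)-\Delta v\,Q_\sigma .\tag{18}$$

By (9) and (18), throughout the block $|\Delta v|+|\partial_x\Delta v|\le CKW_0$ and $\|F_\sigma\|_{L^1}\le CW_0$. For $x\in O$, with $\xi$ and $J$ as in Lemma 5,

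$$p_\sigma(t,x)=e^{-\mu t}J(0)p_\sigma(0,\xi(0))+\int_0^te^{-\mu(t-t')}J\big[\mu\,\partial_xF_{-\sigma}-\partial_x(\Delta v\,Q_\sigma)\big]dt' .$$

The first term is at most $S_0/4$.

The flows of $P$ and $Q$ have the same limit, so the $Q$-characteristic through $\xi(t')$ also starts inside $O$. Lemma 5 gives $Q_\sigma+|\partial_xQ_\sigma|\le C(1+\mu Q_{-\sigma})$ along $\xi$. Since $\Delta v\to0$, estimate (17) applies to $Q_{-\sigma}$ along $\xi$. The term containing $\Delta v$ is therefore at most $CW_0$.

In the remaining term, substitute

$$2\sigma a\,\partial_xF_{-\sigma}=\frac d{dt'}F_{-\sigma}(t',\xi(t'))-\mu(F_\sigma-F_{-\sigma})+\Delta v\,Q_{-\sigma},$$

and integrate by parts. The boundary terms are evaluated in $O$, so they are at most $C\mu(W_0+S_0+S_1)$. By (17), the integrals containing $F_{-\sigma}$ and $\Delta v\,Q_{-\sigma}$ contribute at most $CW_0$. Integrating (18) along $\xi$ gives $|F_\sigma|\le C(W_0+S_0)$, so the integral containing $F_\sigma$ contributes at most $C\mu(W_0+S_0)$. Altogether,

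$$S_1\le S_0/4+CW_0+C\mu(S_0+S_1),$$

which proves the lemma. ∎

### C. The return map

Let $\mathcal K_\eta$ be the set of regular states with $\|P-\bar P(0)\|\le\eta$. It is compact in the norm $\|\cdot\|$. Choose $t_*$ with $L\le\nu t_*\le2L$.

In cases 1 and 4, let $\mathcal R$ be the evolution over the time $t_*$.

In cases 2 and 3, take $t_*$ to be a multiple of $\bar\Pi$, and put

$$\Lambda(P)=\sum_\sigma\big\langle P_\sigma,\mathrm{Im}\big(e^{-i\theta_0}M^{-1}(e^{i\sigma x})\big)\big\rangle .$$

Then $\Lambda(\bar P(0))=0$ and $\Lambda(e(0))>0$. By (2), $d\Lambda/dt$ is a $W$-continuous function of the state. So there is a fixed $\iota>0$ such that $\Lambda$ increases, with slope bounded below, within time $\iota$ of any passage sufficiently close to $\bar P(0)$. Let $\mathcal RP$ be the state at the zero of $\Lambda$ nearest to $t_*$.

**Proposition.** *There are $L$ and arbitrarily small $\eta>0$ such that the following holds for large $n$ and all admissible $t_*$. The map $\mathcal R$ is defined on $\mathcal K_\eta$, with return times within $\iota/4$ of $t_*$. Its values obey the bounds $(A_0-1,A_1-1)$. Moreover,*

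$$\|\mathcal RP-\mathcal RQ\|\le\tfrac12\|P-Q\|.$$

*Proof.* It suffices to verify the assertions along arbitrary sequences with $n\to\infty$, $\eta\to0$ and $\nu t_*\to L'\in[L,2L]$. Otherwise a diagonal sequence of counterexamples would exist.

Along such a sequence both solutions have the limit $\bar P$. Their return times $t_P\ge t_Q$ are $t_*+o(1)$. Dividing the interval into blocks gives the regularity bounds.

Put $d=\|P(0)-Q(0)\|$ and $\vartheta=t_P-t_Q$. By (9) and the lower bound on the slope of $\Lambda$, we have $\vartheta\le C_Ld$. Pass to a subsequence with $\vartheta/d\to\vartheta_\infty$. By Lemmas 1 and 2, we may also assume $(P-Q)/d\to\chi e+q$. For the shifted solution $\tilde P(t)=P(t+\vartheta)$, Eq. (2) then gives

$$(\tilde P-Q)/d\longrightarrow(\chi+\vartheta_\infty)e+q .$$

In cases 1 and 4, $\vartheta=0$ and $e=0$. In cases 2 and 3, $\Lambda(\tilde P-Q)=0$ at time $t_Q$. Since $\Lambda(e(0))\ne0$, it follows that $|\chi+\vartheta_\infty|\le Ce^{-\gamma L'}$.

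In every case, therefore, $\vartheta_\infty\le C$, and the order parameters of $\tilde P$ and $Q$ differ by

$$|\Delta Z(s)|\le\big(Ce^{-\gamma s}+o(1)\big)d\qquad(0\le s\le\nu t_Q).$$

Lemma 5 on $[0,\vartheta]$ shows that $\partial_tP$ is bounded on $O$. Hence $\|\tilde P(0)-P(0)\|\le C\vartheta$, and $\|\tilde P(0)-Q(0)\|\le Cd$ for large $n$. After decreasing $\gamma$, (16) gives

$$W(\tilde P(s)-Q(s))\le\big(Ce^{-\gamma s}+o(1)\big)d .$$

Iterating Lemma 6 over the blocks of $[0,t_Q]$ yields

$$\|\mathcal RP-\mathcal RQ\|\le\big(Ce^{-\gamma L}+o(1)\big)d .$$

The constants $C,\gamma$ do not depend on $L$. It remains to choose $L$ with $Ce^{-\gamma L}<1/2$. ∎

### D. Proof of the theorem

*Existence.* By Lemma 1, $\mathcal R\bar P(0)\to\bar P(0)$ in $W$. These states are regular, so by the Arzelà–Ascoli theorem the convergence also holds in $\|\cdot\|$. Thus $\mathcal R$ maps $\mathcal K_\eta$ into itself for large $n$. It has a unique fixed point $P^*$, and

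$$\|P^*-\bar P(0)\|\le2\|\mathcal R\bar P(0)-\bar P(0)\|\to0 .$$

The reflection $(x,\sigma)\to(-x,-\sigma)$ commutes with $\mathcal R$ and preserves $\mathcal K_\eta$. So $P^*$ is symmetric, and its order parameter is real.

In cases 1 and 4, the maps for different $t_*$ commute and therefore share their fixed point. The solution $P^*(t)$ has a whole interval of periods, so it is stationary. In case 4, its order parameter tends to $\cos x_1$.

In cases 2 and 3, consider the maps $\mathcal R$ and $\mathcal R'$ for $t_*$ and $t_*+\bar\Pi$. The states $\mathcal R\mathcal R'P$ and $\mathcal R'\mathcal RP$ occur on the same solution, near $\bar P(0)$, at zeros of $\Lambda$ at most $\iota$ apart. They therefore coincide, and the two maps share the fixed point $P^*$. Subtracting its two return times gives a period $\Pi=\bar\Pi+o(1)$.

By Lemma 1, $P^*(t)$ converges to the nonconstant solution $\bar P(t)$. In case 2,

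$$M^{-1}(e^{iX(t)})\to e^{i(\Omega t+\theta_0)},\qquad\Pi_0\to2\pi/\Omega .$$

In case 3, $\beta\to\infty$. In both cases (4) converges to the order parameter of $\bar P$. This proves the estimates in (b).

*Stability.* The state $P^*$ obeys the bounds $(A_0-1,A_1-1)$. Hence the perturbations allowed in Sec. II lie in $\mathcal K_\eta$. Their distance from $P^*$ is halved at each return. By (9), the differences of the return times decrease geometrically, so their sum $\vartheta$ converges. Between returns we apply (9) again. This gives the stated exponential estimate.

*Attraction.* In case 1, Lemmas 1 and 3 and compactness of the state space show that every solution enters $\mathcal K_\eta$ after a fixed slow time, for large $n$. This proves (a), including uniqueness.

In cases 2–4, take an initial state from Lemma 3. Choose a late passage of its limiting solution near $\bar P(0)$. We may take it so late that the flows have the block property of Sec. IV B between subsequent passages.

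The initial state is smooth except possibly at $x=0$. If it is $\delta_0$, the characteristics from $0$ lie outside $O'$ at the chosen time. Lemma 5, with constants for this longer interval, gives density and Lipschitz bounds on $O'$ that are independent of $n$.

Finitely many further blocks make the state regular and, by Lemmas 1 and 3, as close to $\bar P(0)$ in $W$ as we wish for large $n$. By interpolation it then lies in $\mathcal K_\eta$, and it converges to $P^*$ up to a time shift. This completes the proof of (b) and (c). ∎

## V. Summary

For slow dichotomic noise, the oscillating regime of [2] is an exponentially stable periodic solution of the mean-field master equations. Its asymptotic boundaries are

$$K\tau=1+\sqrt{1-a^{-2}}\qquad\text{and}\qquad K=K_0(a).$$

The left boundary is sharp for all initial states, since no oscillation persists below it. The right boundary is sharp for the initial state in which all phases start at the minimum of the potential.

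The pinning force lowers the threshold below the value $K\tau=2$ of the unpinned model [3,4], which is recovered as $a\to\infty$. For $a=2.8$ the formulas give $\kappa_c\approx1.934$ and $K_0\approx4.13$. The fit $\tau=2/K$ is thus not asymptotically exact, but it is off by only about three percent.

The limiting waveform (4) is born continuously. Expanding $G(\beta)=\beta/2-\beta^3/4+\dots$ in (3) gives, to leading order, the amplitude

$$(1-r^2)\sqrt{\tfrac12\big(K\tau/\kappa_c-1\big)} .$$

At the other end of the window, the period $\Pi_0$ diverges as $(K_0-K)^{-1/2}$.

The theorem concerns zero temperature and infinitely many oscillators. It gives no numerical value of $\tau_0$, so it does not certify the simulated points $\tau=1,2$ of [2]. It also does not exclude further attractors in regimes (b) and (c).
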